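\documentclass[12pt]{article}

\usepackage{cite}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\supp}{{\rm supp\,}}
\newcommand{\Dom}{{\rm D}}
\renewcommand{\phi}{{\varphi}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pG}{{\partial G}}
\newcommand{\oG}{{\overline G}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bbR}{{\mathbb R}}

\title{A short proof of the existence of a Feller semigroup with atomic measure in a
nonlocal boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

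\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Gurevich's theorem on Feller semigroups for plane diffusions
with jumps from the boundary. The generator is a second-order elliptic operator subject to
a nonlocal condition with an atomic measure. The mass of the measure may equal one, and
its atoms may approach the boundary at finitely many points. A supersolution of the
nonlocal problem is written down explicitly in terms of the polar angle. With this
function as a weight in the maximum norm, the problem becomes a fixed-point equation for a
contraction, and all the hypotheses of the Hille--Yosida theorem follow. Weighted Sobolev
spaces, operator pencils, index theory, and asymptotic expansions are not needed.
\end{abstract}

\section{Introduction and Preliminaries}

Feller~\cite{Feller} determined the boundary conditions that can govern a diffusion on an
interval, and Ventsel~\cite{Ventsel} found their form for a multidimensional domain $G$.
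These conditions contain an integral with respect to a nonnegative measure
$\mu(y,d\eta)$, which describes the jump of a particle from the point $y\in\pG$. One then
has to decide which of them actually give rise to a semigroup. For {\it transversal\/}
conditions, in which the local terms dominate, we refer to~\cite{SU,BCP,Taira}.
{\it Nontransversal\/} conditions can be normalized to
\begin{equation}\label{eqMu}
u(y)=\int_{\oG}u(\eta)\,\mu(y,d\eta),\qquad \mu(y,\oG)\le1,\quad y\in\pG.
\end{equation}
They were treated in~\cite{Sk,GalSk} under smallness assumptions on the measure.

Gurevich~\cite[Theorem~5.1]{Gur} proved the existence of a Feller semigroup in a plane
situation where the mass may equal one. There the measure is atomic, and its atoms tend to
the boundary as $y$ tends to a finite set $\cK\subset\pG$. His proof locates the
eigenvalues of an operator pencil, computes the index of a model problem in angles, passes
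to Kondrat'ev spaces with a parameter, and returns to continuous functions through the
asymptotics of solutions near $\cK$. The resulting solvability theorem is the starting
point of~\cite{GurBounded}; see also the monograph~\cite{GurBook}. We know of no other
proof. Arendt, Kunkel, and Kunze~\cite{AKK} also allow mass one, but their hypotheses make
the family $\mu(y,\cdot)$ tight in $G$, and their compactness argument depends on this.
Mass that escapes to $\cK$ is therefore not covered.

In this paper, we derive Gurevich's theorem from two textbook facts about the {\it local\/}
Dirichlet problem: its solvability and the weak maximum principle. The nonlocal problem is
set up in Sec.~\ref{secSetting}. In Sec.~\ref{secC}, we exhibit a bounded positive
supersolution $v$ which the integral in~\eqref{eqMu} decreases by a fixed factor
$\kappa<1$. Near $\cK$, it is just a constant minus $e^{\lambda\omega}$, where $\omega$ is
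the polar angle. Thus, a measure of mass one becomes small when functions are measured in
the norm $\sup|u|/v$, and the contraction principle applies. It gives the resolvent, its
positivity and norm, and, in Sec.~\ref{secFeller}, the density of the domain. The
auxiliary results of~\cite{Gur} on Kondrat'ev spaces are neither used nor reproved.

Several of the ideas have earlier sources. A barrier whose leading term near $\cK$ depends
only on the angle appears in~\cite[Lemma~4.1]{Gur}. It is an exact solution of a nonlocal
problem, so it becomes available only after the solvability theory has been developed. Our
point is that inequalities suffice, that they can be satisfied by a formula, and that they
yield solvability as well. The reduction to an equation involving the Dirichlet problem is
used in~\cite{GalSk,AKK}, and density is proved by smoothing and applying the resolvent
in~\cite{GalSk,Gur}. The exponential is Hopf's device (see~\cite[Chap.~3]{GT}), and
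division by a positive supersolution is classical~\cite[Chap.~2]{PW}. A contraction factor
coming from arcs that meet the boundary at a nonzero angle goes back to Schwarz's
alternating method (see~\cite[Chap.~IV]{CH}).

\bigskip

We close the section with the semigroup terminology. All functions are real-valued, and
$\|\cdot\|$ stands for the maximum norm. Let $X$ be a closed subspace of $C(\oG)$ that
contains a nonzero nonnegative function. By a {\it Feller semigroup\/} on $X$ we mean a
strongly continuous semigroup of contractions $\bT_t:X\to X$ that preserve nonnegativity.

\begin{theorem}[Hille--Yosida]\label{thHY}
A linear operator $\bP:\Dom(\bP)\subset X\to X$ generates a Feller semigroup on $X$
provided that
\begin{enumerate}
\item[$(a)$] $\Dom(\bP)$ is dense in $X${\rm;}
\item[$(b)$] for every $q>0$, the operator $q\bI-\bP:\Dom(\bP)\to X$ is bijective and
$\|(q\bI-\bP)^{-1}\|\le1/q${\rm;}
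\item[$(c)$] the operators $(q\bI-\bP)^{-1}$ preserve nonnegativity.
\end{enumerate}
\end{theorem}

See~\cite[Chap.~1, Theorems~3.1 and~8.3]{Pazy}. The operator is closed by $(b)$, and
$(c)$ passes to the semigroup through the formula
$\bT_tu=\lim_{n\to\infty}(\bI-t\bP/n)^{-n}u$.

\section{Setting of the Nonlocal Problem}\label{secSetting}

Our hypotheses are those of~\cite[Sec.~2]{Gur}, except that we do not normalize the
principal part of the operator at the points of $\cK$.

The boundary of the bounded domain $G\subset\bbR^2$ consists of a finite set $\cK$ and
disjoint $C^\infty$ curves $\Gamma_1,\dots,\Gamma_N$, each open in $\pG$. We write
$\cO_\varepsilon(\cdot)$ for the open $\varepsilon$-neighborhood and fix $\varepsilon>0$.
Every point $g\in\cK$ is the center of an open disk $D_g\supset\cO_\varepsilon(g)$ in
which $G$ coincides with a plane angle with vertex $g$ and opening $\alpha_g\in(0,2\pi)$.
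The two sides of this angle belong to different curves $\Gamma_i$. The disks have disjoint
closures, and $D$ denotes their union. In particular, $G$ satisfies the exterior cone
condition at every boundary point.\footnote{The domain lies on only one side of each
$\Gamma_i$. Indeed, the number of sides it occupies is locally constant along the curve.
This number is one near an end point because $\alpha_g<2\pi$, and it is one for a closed
curve because $G$ is connected.}

The differential operator is
$$
Pu=\sum_{j,k=1}^2p_{jk}u_{y_jy_k}+\sum_{j=1}^2p_ju_{y_j}+p_0u,
$$
with coefficients in $C^\infty(\bbR^2)$ and $p_{jk}=p_{kj}$.

\begin{condition}\label{condP}
On $\oG$, one has $p_0\le0$ and $\sum_{j,k}p_{jk}\xi_j\xi_k\ge c_0|\xi|^2$ for all
$\xi\in\bbR^2$, with a constant $c_0>0$.
\end{condition}

The jumps are described by $C^\infty$ diffeomorphisms $\Omega_{is}$, $s=1,\dots,S_i$,
defined near the closure of $\Gamma_i\cap\cO_\varepsilon(\cK)$ and such that
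$\Omega_{is}(\Gamma_i\cap\cO_\varepsilon(\cK))\subset G$.

\begin{condition}\label{condOmega}
If $g\in\overline{\Gamma_i}\cap\cK$, then $g'=\Omega_{is}(g)\in\cK$. Moreover,
$\Omega_{is}$ maps $\cO_\varepsilon(g)$ into $D_{g'}$ and acts there as a composition of a
shift, a rotation, and a homothety.
\end{condition}

Their probabilities are functions $b_{is}\in C^\infty(\bbR^2)$ with
$\supp b_{is}\subset\cO_\varepsilon(\cK)$.

\begin{condition}\label{condB}
On $\overline{\Gamma_i}$, one has $b_{is}\ge0$ and $\sum_sb_{is}\le1$. If
$g\in\overline{\Gamma_i}\cap\overline{\Gamma_j}$ with $i\ne j$, then
\begin{equation}\label{eqStrict}
\sum_sb_{is}(g)+\sum_sb_{js}(g)<2.
\end{equation}
\end{condition}

Conditions~\ref{condP}--\ref{condB} are assumed from now on. For a function $u$ on $G$,
we define a function $\bB u$ on $\pG$ by
$$
\bB u(y)=\sum_{s=1}^{S_i}b_{is}(y)\,u(\Omega_{is}(y)),\qquad
y\in\Gamma_i\cap\cO_\varepsilon(\cK),
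$$
and by $\bB u(y)=0$ at all other points of $\pG$, including those of $\cK$. The operator
$\bB$ preserves inequalities, $0\le\bB1\le1$, and $\bB u$ depends only on the values of
$u$ on the set
$$
\Sigma=\bigcup_{i,s}\Omega_{is}(\Gamma_i\cap\supp b_{is}).
$$
We will work in the following closed subspaces of $C(\oG)$:
$$
C_\cK(\oG)=\{u: u=0\ \text{on}\ \cK\},\qquad
C_B(\oG)=\{u: u=\bB u\ \text{on}\ \pG\}\subset C_\cK(\oG).
$$
The problem to be solved, for $q>0$ and $f\in C(\oG)$, is
\begin{equation}\label{eqProblem}
qu-Pu=f\ \ \text{in}\ G;\qquad u=\bB u\ \ \text{on}\ \pG.
\end{equation}
Solutions are sought in $C(\oG)\cap W^2_{2,\loc}(G)$, where $W^2_{2,\loc}(G)$ is the local
Sobolev space. Differential equations and inequalities are understood almost everywhere.

By~\eqref{eqStrict}, at least one of the two curves meeting at $g\in\cK$ satisfies
$\sum_sb_{is}(g)<1$. We choose polar coordinates $r,\omega$ centered at $g$, oriented so
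that $G\cap D_g$ is given by $0<\omega<\alpha_g$ and such a curve contains the side
$\omega=\alpha_g$. This defines a smooth function $\omega\ge0$ on
$(\oG\cap D)\setminus\cK$.

\begin{lemma}\label{lGeom}
\begin{enumerate}
\item If $u\in C_\cK(\oG)$, then $\bB u$ is continuous on $\pG$ and vanishes on $\cK$.
\item The set $\Sigma\cup\cK$ is compact, $\Sigma\subset G\cap D$, and
$\omega\ge\omega_0$ on $\Sigma$ for some $\omega_0>0$.
\item There are $\rho\in(0,\varepsilon)$ and $\beta\in(0,1)$ such that $\bB1\le\beta$ on
each segment $\{\omega=\alpha_g,\ 0<r<\rho\}$, $g\in\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Each term $b_{is}\cdot(u\circ\Omega_{is})$, extended by zero outside
$\cO_\varepsilon(\cK)$, is continuous on $\overline{\Gamma_i}$. It vanishes at the end
points because $\Omega_{is}$ sends them to $\cK$.

2. The set $\Sigma\cup\cK$ is the union of $\cK$ and the compact sets
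$\Omega_{is}(\overline{\Gamma_i}\cap\supp b_{is})$. By Condition~\ref{condOmega}, $\Sigma$
is covered by finitely many straight segments, each issuing from a point $g'\in\cK$ and
lying in $G\cap D_{g'}$. On each of them, $\omega$ is a positive constant.

3. This follows from the choice of $\omega$ and the continuity of $b_{is}$.
\end{proof}

\section{The Nonlocal Problem in the Space of Continuous Functions}\label{secC}

All that we take from elliptic theory is the following statement about the local problem.

\begin{theorem}[see Theorems~9.30 and~9.1 in~\cite{GT}]\label{thLocal}
Let $G\subset\bbR^2$ be a bounded domain with the exterior cone condition, let
Condition~$\ref{condP}$ hold, and let $q>0$.
\begin{enumerate}
\item For any $f\in C(\oG)$ and $\phi\in C(\pG)$, there is exactly one function
$w\in C(\oG)\cap W^2_{2,\loc}(G)$ such that $qw-Pw=f$ in $G$ and $w=\phi$ on $\pG$.
\item If $w\in C(G)\cap W^2_{2,\loc}(G)$, $qw-Pw\le0$ in $G$, and
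$\limsup_{x\to y}w(x)\le0$ for every $y\in\pG$, then $w\le0$ in $G$.
\end{enumerate}
\end{theorem}

Part~2 is the weak maximum principle~\cite[Theorem~9.1]{GT}, applied to subdomains
exhausting $G$. Since $p_0\le0$, we may apply it to $w-a$, where $a\ge0$ is a constant.
For $w\in C(\oG)\cap W^2_{2,\loc}(G)$, this gives
\begin{equation}\label{eqConst}
qw-Pw\le qa\ \ \text{in}\ G,\quad w\le a\ \ \text{on}\ \pG
\qquad\Longrightarrow\qquad w\le a\ \ \text{on}\ \oG.
\end{equation}

The main step is the construction of a barrier.

\begin{lemma}\label{lBarrier}
For every $q_1>0$, there exist a number $M>1$ and a function
$v\in C^\infty(\oG\setminus\cK)$ such that $1\le v\le M$ and
\begin{equation}\label{eqBarrier}
q_1v-Pv\ge0\ \ \text{in}\ G;\qquad \bB v\le\kappa v\ \ \text{on}\ \pG\setminus\cK,
\quad\text{where}\ \kappa=1-1/M.
\end{equation}
\end{lemma}
\begin{proof}
1. We have $|\nabla\omega|=r^{-1}$ and $|\omega_{y_jy_k}|\le r^{-2}$, and $r$ is bounded.
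Hence, for $\lambda>0$,
\begin{align*}
Pe^{\lambda\omega}
&=e^{\lambda\omega}\Big(\lambda^2\sum_{j,k}p_{jk}\omega_{y_j}\omega_{y_k}
+\lambda\sum_{j,k}p_{jk}\omega_{y_jy_k}+\lambda\sum_jp_j\omega_{y_j}+p_0\Big)\\
&\ge e^{\lambda\omega}r^{-2}(c_0\lambda^2-c_1\lambda-c_1)\qquad\text{in}\ G\cap D,
\end{align*}
where $c_1$ is independent of $\lambda$. Fix $\lambda\ge1/\omega_0$ so large that the last
expression is nonnegative. Since $p_0\le0$, we also have $P(e^{\lambda\omega}-1)\ge0$ in
$G\cap D$.

2. By Lemma~\ref{lGeom}, the compact set $\Sigma\cup\cK$ lies in the open set
$U=(G\cap D)\cup\cO_\rho(\cK)\subset D$. Take a nonnegative function
$\zeta\in C^\infty(\bbR^2)$ with compact support in $U$ that equals one in a neighborhood
of $\Sigma\cup\cK$, and put
$$
h=\zeta\,(e^{\lambda\omega}-1),
$$
with $h=0$ outside $D$. Then $h\in C^\infty(\oG\setminus\cK)$, and the following hold.
\begin{enumerate}
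\item[(i)] For some constant $A>0$, we have $0\le h\le A$ and $Ph\ge-A$. Indeed, $Ph\ge0$
near $\cK$ by item~1, while $Ph$ is bounded outside any neighborhood of $\cK$.
\item[(ii)] On $\Sigma$, we have $h\ge\lambda\omega_0\ge1$.
\item[(iii)] If $y\in\pG\setminus\cK$ and $h(y)\ne0$, then $\bB1(y)\le\beta$. Indeed, such
a point lies in $\cO_\rho(\cK)$ and not on a side $\omega=0$.
\end{enumerate}

3. Choose $M$ so large that $(1-\beta)M\ge A+1$ and $q_1(M-A)\ge A$, and put
$$
v=M-h.
$$
By (i), we have $1\le v\le M$ and
$$
q_1v-Pv=q_1v-p_0M+Ph\ge q_1(M-A)-A\ge0.
$$
Now let $y\in\pG\setminus\cK$. By (ii), $\bB v(y)\le(M-1)\,\bB1(y)$. If $h(y)=0$, this
gives $\bB v(y)\le M-1=v(y)-1$. If $h(y)\ne0$, then (iii) gives
$\bB v(y)\le\beta M\le M-A-1\le v(y)-1$. It remains to note that $v-1\le\kappa v$, because
$v\le M$.
\end{proof}

Let $q>0$ and $f\in C(\oG)$. For $u\in C_\cK(\oG)$, denote by $\Phi u=\Phi_{q,f}\,u$ the
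solution $w$ of the Dirichlet problem
$$
qw-Pw=f\ \ \text{in}\ G;\qquad w=\bB u\ \ \text{on}\ \pG.
$$
By part~1 of Lemma~\ref{lGeom} and part~1 of Theorem~\ref{thLocal}, $\Phi$ is a
well-defined map of $C_\cK(\oG)$ into itself. Its fixed points are exactly the solutions
of problem~\eqref{eqProblem}.

\begin{lemma}\label{lContr}
Let $q\ge q_1>0$, and let $M=M(q_1)$ be as in Lemma~$\ref{lBarrier}$. Then $\Phi$ has a
unique fixed point $u^*$. For every $u\in C_\cK(\oG)$, the iterates $\Phi^nu$ converge to
$u^*$ uniformly, and
\begin{equation}\label{eqError}
\|u^*-u\|\le M^2\|\Phi u-u\|.
\end{equation}
\end{lemma}
\begin{proof}
Equip $C_\cK(\oG)$ with the norm $\|u\|_v=\sup_{\oG\setminus\cK}|u|/v$. It is equivalent
to the maximum norm, since $\|u\|_v\le\|u\|\le M\|u\|_v$.

Take $u_1,u_2\in C_\cK(\oG)$, and put $t=\|u_1-u_2\|_v$ and $w=\Phi u_1-\Phi u_2$. Then
$qw-Pw=0$ in $G$, $w=0$ on $\cK$, and
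$$
|w|=|\bB(u_1-u_2)|\le t\,\bB v\le\kappa tv\qquad\text{on}\ \pG\setminus\cK.
$$
The functions $\pm w-\kappa tv$ satisfy the hypotheses of part~2 of
Theorem~\ref{thLocal}. Indeed, $qv-Pv\ge0$ by~\eqref{eqBarrier}, and the upper limits at
the points of $\cK$ are nonpositive because $w\to0$ there and $v>0$. Hence
$|w|\le\kappa tv$ on $\oG\setminus\cK$, that is,
$$
\|\Phi u_1-\Phi u_2\|_v\le\kappa\|u_1-u_2\|_v.
$$
The contraction principle gives the fixed point and the convergence. Finally,
$\|u^*-u\|_v\le\kappa\|u^*-u\|_v+\|\Phi u-u\|_v$ and $1-\kappa=1/M$, which
yields~\eqref{eqError}.
\end{proof}

\begin{theorem}\label{thSolv}
For any $q>0$ and $f\in C(\oG)$, problem~\eqref{eqProblem} has exactly one solution
$u\in C_B(\oG)\cap W^2_{2,\loc}(G)$. It satisfies $\|u\|\le\|f\|/q$, and $u\ge0$ whenever
$f\ge0$.
\end{theorem}
\begin{proof}
Existence and uniqueness follow from Lemma~\ref{lContr} with $q_1=q$. Let
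$a_-\le0\le a_+$ be constants such that $qa_-\le f\le qa_+$. If $w\in C_\cK(\oG)$ takes
values in $[a_-,a_+]$, then so does $\bB w$. By~\eqref{eqConst} applied to $\pm\Phi w$, so
does $\Phi w$. Therefore, $u=\lim\Phi^n0$ takes values in $[a_-,a_+]$. Choosing
$a_\pm=\pm\|f\|/q$ gives the estimate, and for $f\ge0$ we may choose $a_-=0$.
\end{proof}

\begin{remark}
Let $\psi\in C(\pG)$ vanish on $\cK$. The proof of Lemma~\ref{lContr} is unchanged if
$\bB u$ is replaced by $\bB u+\psi$ in the definition of $\Phi$. So the problem with the
condition $u-\bB u=\psi$ is also uniquely solvable. If $f=0$, then~\eqref{eqError}
and~\eqref{eqConst} give $\|u\|\le M^2\|\Phi0\|\le M^2\|\psi\|$ for all $q\ge q_1$.
Together with interior regularity, this recovers~\cite[Theorem~4.1]{Gur}, now with an
arbitrary $q_1>0$.
\end{remark}

\section{Existence of the Feller Semigroup}\label{secFeller}

Define the operator $\bP_B$ in $C_B(\oG)$ by
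$$
\bP_Bu=Pu,\qquad
\Dom(\bP_B)=\{u\in C_B(\oG)\cap W^2_{2,\loc}(G): Pu\in C_B(\oG)\}.
$$
If $f\in C_B(\oG)$, then the solution of problem~\eqref{eqProblem} belongs to
$\Dom(\bP_B)$, because $Pu=qu-f\in C_B(\oG)$.

\begin{lemma}\label{lDense}
Every function in $C_B(\oG)$ is a uniform limit of functions from $\Dom(\bP_B)$.
\end{lemma}
\begin{proof}
Let $u\in C_B(\oG)$ and $q\ge1$. Take $f=qu$, and denote by $u_q\in\Dom(\bP_B)$ the fixed
point of $\Phi=\Phi_{q,f}$. The function $w=\Phi u$ satisfies $qw-Pw=qu$ in $G$ and
$w=\bB u=u$ on $\pG$. Thus, for any polynomial $\phi$,
$$
(q-P)(w-\phi)=q(u-\phi)+P\phi\ \ \text{in}\ G;\qquad w-\phi=u-\phi\ \ \text{on}\ \pG.
$$
Applying~\eqref{eqConst} to $\pm(w-\phi)$, we get
$\|w-\phi\|\le\|u-\phi\|+\|P\phi\|/q$. Now~\eqref{eqError}, with $q_1=1$, gives
$$
\|u_q-u\|\le M^2\|w-u\|\le M^2\big(2\|u-\phi\|+\|P\phi\|/q\big),
$$
where $M$ is independent of $q$ and $\phi$. Hence
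$\limsup_{q\to\infty}\|u_q-u\|\le2M^2\|u-\phi\|$. By the Weierstrass theorem, the
right-hand side can be made arbitrarily small.
\end{proof}

We arrive at the main result, which is Theorem~5.1 of~\cite{Gur}.

\begin{theorem}\label{thMain}
Under Conditions~$\ref{condP}$--$\ref{condB}$, the operator $\bP_B$ generates a Feller
semigroup on $C_B(\oG)$.
\end{theorem}
\begin{proof}
The space $C_B(\oG)$ contains a nonzero nonnegative function, namely, the solution
of~\eqref{eqProblem} with $f=1$. Hypothesis $(a)$ of Theorem~\ref{thHY} is
Lemma~\ref{lDense}. Hypotheses $(b)$ and $(c)$ follow from Theorem~\ref{thSolv} applied to
$f\in C_B(\oG)$.
\end{proof}

\begin{remark}
The atomic form of $\bB$ was used only in the proof of Lemma~\ref{lGeom}. So
Theorem~\ref{thMain} holds, with the same proof, for any operator
$\bB u(y)=\int_\Sigma u(\eta)\,\mu(y,d\eta)$ given by nonnegative Borel measures of mass
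at most one, with $\mu(y,\cdot)=0$ for $y\in\cK$, provided that $\bB$ and $\Sigma$ have
the three properties listed in that lemma. On the other hand, the strict
inequality~\eqref{eqStrict} cannot simply be omitted; see the third example
in~\cite{GurNon}.
\end{remark}

\end{document}
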